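\documentclass[prd,10pt,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Quantum Reduced Loop Gravity from the unreduced operators:\\
Lorentzian term, matter couplings and the limits of the reduced dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Working on a fixed cubic graph, we derive the action on reduced spin network states of every operator built from SU(2) holonomies, fluxes and positive powers of the volume by sums, products and nested commutators. The derivation uses no recoupling theory and controls the error in norm. Thiemann's Lorentzian term does not vanish, and on inhomogeneous states it has a leading-order part that an Abelian calculation misses. The scalar and vector couplings receive corrections of order $1/j$, larger than the known inverse volume corrections. We also prove, at finite spin, that no gauge-invariant unitary evolution can follow an expanding solution of the reduced model: at large spin, the probability of reaching the reduced states that have expanded by $\cN$ e-folds from a homogeneous isotropic one is at most $\cosh^{-3}\cN$ per node.
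\end{abstract}
\maketitle

\section{Introduction}\label{I}
\noindent
There are several ways of locating cosmology inside Loop Quantum Gravity (LQG). Loop Quantum Cosmology (LQC) imposes the symmetry before quantizing \cite{AS}. Coherent state methods keep all the degrees of freedom of a fixed graph. They have produced expectation values of matter Hamiltonians \cite{ST}, a perturbation theory for the volume operator \cite{GT}, an effective cosmological Hamiltonian \cite{DL} and its first quantum correction \cite{ZSH}, and recently expansions of off-diagonal matrix elements \cite{LL}.

Quantum Reduced Loop Gravity (QRLG) selects instead a subspace of the kinematical Hilbert space, adapted to a diagonal triad, and defines simple operators on it \cite{AC1,AC2,BAC}. Bilski and Marcian\`o \cite{BM} showed that these operators, matter couplings included, follow from a short calculation with Abelian holonomies and no recoupling theory. They take the reduction as given and set the Lorentzian term to zero. M\"akinen \cite{M20} later obtained the reduced holonomy, flux, volume and Euclidean Hamiltonian as the leading terms of the full operators at large spin, by means of Clebsch--Gordan asymptotics. His result is the closest to ours. It underlies the present form of the model \cite{M23,M24}, in which the Lorentzian term is replaced by a curvature operator \cite{LM}, and the recent numerical studies of its dynamics \cite{M26,MSS}.

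These works leave three questions open. First, Thiemann's Lorentzian term \cite{QSD} consists of nested commutators, in which leading terms cancel, so it is not determined by the leading terms of its factors. Second, the inverse volume corrections of QRLG are smaller than the terms discarded in the reduction, so they need not be corrections of LQG. Third, an approximation to a Hamiltonian need not approximate the evolution that it generates.

In this work we answer these questions, keeping the gauge group SU(2) throughout. We prove a general rule, Eq.~\eqref{rule}, for the action of the full operators on reduced states. It yields the reduced Lorentzian term, Eqs.~\eqref{HLR}--\eqref{HL0}. The same method gives the corrections to the matter couplings, Eqs.~\eqref{triad} and \eqref{couplings}, where the formula of \cite{BM} appears as one of three terms of equal order. Finally, we bound the difference between the full and reduced evolutions from above and from below, Eqs.~\eqref{upper}, \eqref{loss} and \eqref{twosided}.

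In Sec.~\ref{II} we define the operators of the full theory. In Sec.~\ref{III} we describe the reduced states and prove the estimates needed later. Sec.~\ref{IV} contains the general rule and its applications. In Sec.~\ref{V} we discuss the scope of the results.

We measure fluxes in units of $8\pi\gamma l_P^2$, where $\gamma$ is the Immirzi parameter, and write $\tau_i=-\frac i2\sigma_i$. The letters $a,b,c$ label lattice directions and are summed only where indicated. When they occur together, $(a,b,c)$ is a cyclic permutation of $(1,2,3)$. Dot and cross products refer to internal indices, and $\mathbf n_a$ is the $a$-th internal unit vector.

\section{Gravity and matter couplings in the formalism of LQG}\label{II}

\subsection{Lattice variables: notation}
\noindent
Let $\Gamma$ be a finite periodic cubic graph with $|\Gamma|$ nodes. The case $|\Gamma|=1$ is the one-vertex model \cite{M24}. The Hilbert space has one factor $L^2(\mathrm{SU}(2))$ per link. An oriented link $l$ carries a holonomy $h_l$, with $h_{l^{-1}}=h_l^{-1}$, and a flux $J_l$ at its initial point. They obey
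\begin{equation}\label{algebra}
[\hat J_l^i,\hat J_l^k]=i\epsilon^{ikm}\hat J_l^m,\qquad
[\hat J_l^i,h_l]=-\tfrac12\sigma^ih_l .
\end{equation}
Poisson brackets are normalized by $[\cdot,\cdot]\leftrightarrow i\{\cdot,\cdot\}$, and $J_{l^{-1}}\!\cdot\tau=-h_l^{-1}(J_l\cdot\tau)h_l$. We denote the six links leaving a node $v$ by $a\eta$, with $\eta=\pm$. The volume \cite{AL} and the Gauss constraint are
\begin{equation}
\hat P_a=\tfrac12(\hat J_{a+}-\hat J_{a-}),\qquad
\hat Q_v=\hat P_1\cdot(\hat P_2\times\hat P_3),\qquad
\hat V_v=|\hat Q_v|^{1/2},\qquad
\hat V=\sum_v\hat V_v,\qquad
\hat G_v=\sum_{a,\eta}\hat J_{a\eta}.
\end{equation}
Thiemann's construction rests on the operation
\begin{equation}
\hat X^i_l(\hat O)=\tr\big(\sigma^i[h_l,\hat O]h_l^{-1}\big)=\tr\big(\sigma^ih_l\hat Oh_l^{-1}\big),
\qquad
\hat X_a=\tfrac12(\hat X_{a+}-\hat X_{a-}).
\end{equation}
Its classical counterpart is $X_l^i(O)=\partial O/\partial J_l^i$, taken at fixed holonomies and fixed fluxes on the other links.

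\subsection{Scalar constraint and matter}
\noindent
Let $h_{a\eta,b\eta'}$ be the holonomy of the plaquette that leaves $v$ along $a\eta$ and returns along $b\eta'$. The lattice curvature is $F_c^i=-\frac12\sum_{\eta,\eta'}\eta\eta'\tr(\tau_ih_{a\eta,b\eta'})$. Up to an overall constant, a graph-preserving form of Thiemann's constraint is $\hat H=\hat H_E-(1+\gamma^{-2})\hat H_L$, where
\begin{equation}\label{H}
\begin{gathered}
\hat H_E[N]=4\sum_{v,c}N_v\,F_c\cdot\hat X_c(\hat V),\qquad
\hat K=\frac1{2i}\big[\hat H_E[1],\hat V\big],\\
\hat H_L[N]=4\sum_{v,c}N_v\big(\hat X_a(\hat K)\times\hat X_b(\hat K)\big)\cdot\hat X_c(\hat V).
\end{gathered}
\end{equation}
In the continuum limit $2X_c(V)$ is the dreibein and $X_a(K)$ is $\gamma$ times the extrinsic curvature.

Matter couples to gravity through $\hat V_v$ and the operators
\begin{equation}\label{Edef}
\hat{\mathcal E}_a^i=2\eta\,\hat X^i_{a\eta}(\hat V_v^n),\qquad n>0,
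\end{equation}
which quantize $\partial V_v^n/\partial P_a^i$ \cite{QSDV,ST}. Our results hold for either choice of $\eta$. The coefficient of the squared scalar momentum is $(\det\mathcal E)^2$ with $n=\frac12$. That of $(\partial_a\phi)^2$ is $|\mathcal E_b\times\mathcal E_c|^2$ with $n=\frac34$. That of the squared electric and magnetic fields along $a$ is $|\mathcal E_a|^2$ with $n=\frac12$. We normalize them so that their classical values are, respectively,
\begin{equation}\label{C}
C^{\pi}=\frac1{V_v},\qquad C^{\phi}_a=\frac{|P_a|^2}{V_v},\qquad C^{A}_a=\frac{|P_b\times P_c|^2}{V_v^3}.
\end{equation}

All these operators belong to one class. Assign degree $0$ to the entries of a holonomy, degree $1$ to a flux, and degree $3n/2$ to $\hat V_v^n$ with $n>0$. We call an operator \emph{admissible} if it is obtained from these by finitely many linear combinations of terms of equal degree, products, and brackets $-i[\cdot,\cdot]$. Degrees add in a product, and a bracket has degree one less than the product. The \emph{symbol} $O$ of $\hat O$ is the same expression in classical variables, with SU(2) Poisson brackets. For instance, $\hat K$ has degree $1$, while $\hat H_E$ and $\hat H_L$ have degree $\frac12$.

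\section{Reduced lattice states}\label{III}
\noindent
Take a positively oriented link along $a$ and write its holonomy in the eigenbasis of $\sigma_a$,
\begin{equation}\label{uw}
h_l=\begin{pmatrix}\bar u&w\\-\bar w&u\end{pmatrix},\qquad |u|^2+|w|^2=1,\qquad
\int\!dh\,|u|^{2k}|w|^{2m}=\frac{k!\,m!}{(k+m+1)!}.
\end{equation}
The reduced states are
\begin{equation}
\psi_j=\prod_l\sqrt{2j_l+1}\;u_l^{2j_l}.
\end{equation}
As in \cite{M24,M26}, we fix one orientation of the triad. In the Peter--Weyl decomposition $\psi_j$ is a product of spin coherent states, one for each end of each link. The one on $a\eta$ points along $\eta\,\mathbf n_a$. At each node we put
\begin{equation}
p_a=\tfrac12(j_{a+}+j_{a-}),\qquad q=p_1p_2p_3,\qquad S=p_1+p_2+p_3 .
\end{equation}

The reduced phase space $\cR$ consists of the configurations $h_l=e^{\theta_l\tau_a}$, $J_l=j_l\mathbf n_a$. Near $\cR$ we call $\theta=2\arg u$ and $J^\parallel=J^a$ \emph{longitudinal} coordinates. We call $w$, $\bar w$ and the other two flux components $J^\perp$ \emph{transverse}. By \eqref{algebra}, on $\cR$ we have $\{\theta,J^\parallel\}=1$, and all brackets between longitudinal and transverse coordinates vanish.

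We begin with an exact statement about the volume. We have $\hat P_a^a\psi_j=p_a\psi_j$. For $i\ne a$, the operator $\hat P_a^i$ maps the factor of $\psi_j$ on the links $a\pm$ to an orthogonal vector of squared norm $p_a/4$. The correlation $\langle\hat P_a^b\hat P_a^c\rangle$ is purely imaginary. Now expand the determinant $\hat Q_v$ over permutations. The identity gives $q\psi_j$. The three transpositions give mutually orthogonal vectors of squared norms $qp_c/16$. The two cycles give vectors of squared norm $q/64$, orthogonal to the previous ones. Their inner product is a product of three imaginary numbers, so it does not contribute to the norm. Hence
\begin{equation}\label{variance}
\langle\hat Q_v\rangle=q,\qquad \|(\hat Q_v-q)\psi_j\|^2=\frac q{16}\Big(S+\frac12\Big).
\end{equation}
Since $\big||x|^s-1\big|\le|x-1|$ for $0<s\le1$, the spectral theorem gives, for all positive spins,
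\begin{equation}\label{volume}
\|(\hat V_v^n-q^{n/2})\psi_j\|\le q^{n/2}\sqrt{\frac{2S+1}{32\,q}},\qquad 0<n\le2 .
\end{equation}

For commutators we need estimates of higher order. Fix $\Lambda>3$ and let
\begin{equation}\label{window}
\lambda\le j_l\le\Lambda\lambda\quad\text{for all }l,
\end{equation}
with $\lambda$ large. Constants $C$ and those implied by $\cO(\cdot)$ may depend on $\Gamma$, $\Lambda$ and the operator, but not on $j$ or $\lambda$.

Let $|j',m,m'\rangle$ be the basis of one link in which $\hat J_l^a=m$ and $\hat J^a_{l^{-1}}=-m'$. Let $\cB_r$ be the span of the product states with $|j'-j|$, $j'-m$ and $j'-m'$ at most $r$ on every link, so that $\cB_0=\mathbb C\psi_j$. A holonomy entry changes each label by $\pm\frac12$, and a flux changes $m$ or $m'$ by at most $1$. Both therefore map $\cB_r$ into $\cB_{r+1}$. The ladder coefficients are $\sqrt{(j'\mp m)(j'\pm m+1)}$, so for fixed $r$ we have, in operator norm on $\cB_r$,
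\begin{equation}\label{sizes}
\hat P_a^a-p_a=\cO(1),\qquad \hat J^\perp=\cO(\lambda^{1/2}),\qquad \hat Q_v-q=\cO(\lambda^2).
\end{equation}
The last estimate holds because every nontrivial permutation contains at least two transverse factors.

Put $s=n/2$, and let $T_M$ be the Taylor polynomial of $(1+x)^s$ of order $M\ge s$. Then $\big||1+x|^s-T_M(x)\big|\le C|x|^{M+1}$ for all real $x$. For $|x|\le\frac12$ this is Taylor's theorem, and for $|x|\ge\frac12$ each term obeys the bound separately. The spectral theorem and \eqref{sizes} give
\begin{equation}\label{taylor}
\hat V_v^n-q^sT_M(\hat Q_v/q-1)=\cO(\lambda^{3s-M-1})\quad\text{on }\cB_r .
\end{equation}
The idea of replacing the volume by a Taylor polynomial is due to Giesel and Thiemann \cite{GT}, who used it for expectation values in heat kernel coherent states.

\section{Method of calculation with unreduced operators}\label{IV}

\subsection{General rule}\label{IV.1}
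\noindent
Let $\hat O$ be admissible of degree $d$. On $\cR$ the fluxes do not depend on $\theta$, so the symbol is a finite Fourier sum there. It defines an operator on reduced states:
\begin{equation}\label{RO}
O\big|_{\cR}=\sum_kO_k(j)\,e^{ik\cdot\theta/2},\qquad {}^R\hat O\,\psi_j:=\sum_kO_k(j)\,\psi_{j+k/2}.
\end{equation}

\medskip\noindent\textbf{Result 1.}
\emph{For every unit superposition $\psi$ of reduced states obeying \eqref{window},}
\begin{equation}\label{rule}
\big\|(\hat O-{}^R\hat O)\psi\big\|\le C\lambda^{d-1/2}.
\end{equation}
\emph{If the transverse first derivatives of $O$ vanish on $\cR$, the bound improves to $C\lambda^{d-1}$.}
\medskip

We first take $\psi=\psi_j$ and proceed in three steps.

\emph{Step 1: removing the fractional powers.} Let $\nu$ be the number of brackets in $\hat O$. After expanding them, $\hat O$ is a sum of products whose factors have total degree at most $d+\nu$. In each product, replace the volume factors by the polynomials in \eqref{taylor}, one at a time, from right to left. At each replacement the factors on the right are already polynomial, so they map $\psi_j$ into some $\cB_r$, where \eqref{taylor} applies. All spins that occur are $\cO(\lambda)$, so every other factor is bounded by a constant times $\lambda$ raised to its degree. The resulting polynomial operator $\hat O_M$ satisfies
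\begin{equation}\label{OM}
\|(\hat O-\hat O_M)\psi_j\|\le C\lambda^{d+\nu-M-1}\le C\lambda^{d-3}\qquad\text{for }M\ge\nu+2 .
\end{equation}
The symbol involves at most $\nu$ derivatives of each volume factor. Thus $O_M$ and $O$ agree, together with their first derivatives, at all points of $\cR$ with the given $j$.

\emph{Step 2: ordering.} The operator $\lambda^{-d}\hat O_M$ is built from holonomy entries and $\hat L=\hat J/\lambda$, with bounded coefficients, using products and the brackets $-i\lambda[\cdot,\cdot]$. Express all fluxes through those of positively oriented links. By \eqref{algebra} and the Leibniz rule, such a bracket of two polynomials is again a polynomial. It equals their Poisson bracket, in any ordering, plus $\lambda^{-1}$ times a polynomial. Reordering a product also costs a factor $\lambda^{-1}$.

Up to $\cO(\lambda^{-1})$ we may therefore replace $\lambda^{-d}\hat O_M$ by its symbol, with each monomial ordered as
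\begin{equation}
(\text{powers of }u,\bar u)\,(\text{powers of }w,\bar w)\,(\text{powers of }\hat L^\perp)\,(\text{powers of }\hat L^\parallel).
\end{equation}
Using $u\bar u=1-w\bar w$, we arrange that no monomial contains both $u$ and $\bar u$ of the same link.

\emph{Step 3: acting on the state.} The factors $\hat L^\parallel$ become $j/\lambda$. By \eqref{algebra}, $\hat J^\perp u$ is a constant multiple of $w$. From \eqref{uw} and \eqref{sizes} we get
\begin{equation}
\|w\psi_j\|,\ \|\hat L^\perp\psi_j\|=\cO(\lambda^{-1/2}),\qquad
\||w|^2\psi_j\|,\ \|w\hat L^\perp\psi_j\|,\ \|\hat L^\perp\hat L^\perp\psi_j\|=\cO(\lambda^{-1}).
\end{equation}
Monomials with two or more transverse factors thus contribute $\cO(\lambda^{-1})$. Those with exactly one contribute $\cO(\lambda^{-1/2})$. Their coefficients are the Fourier coefficients of the transverse first derivatives of the symbol, so they are absent when these derivatives vanish. For the remaining monomials we use, for fixed $k\ge0$,
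\begin{equation}
u^k\psi_j=\sqrt{\tfrac{2j+1}{2j+k+1}}\,\psi_{j+k/2},\qquad
\bar u^k\psi_j=\sqrt{\tfrac{2j+1}{2j-k+1}}\,(1-|w|^2)^k\,\psi_{j-k/2}.
\end{equation}
They give $\lambda^{-d}\,{}^R\hat O\psi_j+\cO(\lambda^{-1})$. This proves both bounds for basis states.

Finally, $\hat O-{}^R\hat O$ changes the spins by a bounded amount. Each vector $(\hat O-{}^R\hat O)\psi_j$ is therefore orthogonal to all but a bounded number of the others. The Cauchy--Schwarz inequality then extends the bounds to superpositions. \hfill$\square$

\subsection{Gravitational sector}\label{IV.2}
\noindent
By Result 1, it remains to evaluate the symbols of \eqref{H} on $\cR$. The determinant of a diagonal matrix is stationary under off-diagonal variations, so $V$ has no transverse first derivatives. Consequently $X_c(V)=\frac12e_c\mathbf n_c$ for some numbers $e_c(v)$. It also follows that $K|_{\cR}=\frac12\{H_E[1]|_{\cR},V|_{\cR}\}$, with the Abelian bracket $\{\theta,j\}=1$.

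The function $K$, however, does have transverse derivatives. With $\kappa_a^i=X_a^i(K)|_{\cR}$, the reduced Lorentzian operator is given by \eqref{RO} and
\begin{equation}\label{HLR}
H_L\big|_{\cR}=2\sum_{v,c}N_v\,e_c\,\big(\kappa_a^a\kappa_b^b-\kappa_a^b\kappa_b^a\big).
\end{equation}
Here $\kappa_a^a$ is the mean of $\partial(K|_{\cR})/\partial j_l$ over the two links along $a$. If the holonomies are made Abelian before the commutators are taken, only these diagonal components arise, and the second product in \eqref{HLR} is lost. We evaluate \eqref{HLR} in two cases.

\emph{Homogeneous configurations.} Let $j_l=p_a$ and $\theta_l=\theta_a$ on all links along $a$. A rotation of the lattice by $\pi$ about such a link, combined with the gauge rotation $e^{\pi\tau_a}$, preserves the configuration and the functions $V$, $H_E[1]$, $K$ and $H_L[1]$. Hence $X_a(K)$ is parallel to $\mathbf n_a$. This is an instance of symmetry restriction \cite{KL}.

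In $e^{\theta_a\tau_a}e^{\theta_b\tau_b}e^{-\theta_a\tau_a}e^{-\theta_b\tau_b}$ the coefficient of $\tau_c$ is $\sin\theta_a\sin\theta_b$. The coefficients of $\tau_a$ and $\tau_b$ are each even in one of the angles, so they cancel in $F_c$. Since $e_c=\sqrt q/p_c$, we find, per node and at unit lapse,
\begin{equation}
H_E=2\sqrt q\sum_c\frac{\sin\theta_a\sin\theta_b}{p_c},\qquad
K=\frac12\sum_ap_a\sin\theta_a(\cos\theta_b+\cos\theta_c).
\end{equation}
Translation invariance gives $\kappa_a^a=\partial K/\partial p_a$, and so
\begin{equation}\label{Hhom}
H=2\sqrt q\sum_c\frac{\sin\theta_a\sin\theta_b}{p_c}
\Big[1-\frac{1+\gamma^2}{4\gamma^2}(\cos\theta_a+\cos\theta_c)(\cos\theta_b+\cos\theta_c)\Big].
\end{equation}
In the isotropic case this is $-6\gamma^{-2}\sqrt p\,\sin^2\theta\,[1-(1+\gamma^2)\sin^2\theta]$. These functions are known from LQC and from coherent state expectation values \cite{YDM,DL,GM}. Here they describe the action of the full operator on vectors.

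In the one-vertex model every point of $\cR$ is homogeneous. The rotation about link $a$ reverses the transverse coordinates of that link and fixes reduced data on the other two. All transverse first derivatives of $H$ therefore vanish. Thus $\hat H$ acts on reduced states as \eqref{Hhom}, with $e^{\pm i\theta_a}$ shifting $j_a$ by $\pm1$, up to an error smaller by a factor $\lambda^{-1}$.

\emph{Inhomogeneous spins at $\theta=0$.} For functions of the nodes define
\begin{equation}
A_ag(v)=\tfrac14\big[g(v+\hat a)+2g(v)+g(v-\hat a)\big],\qquad
D_ag(v)=\tfrac12\big[g(v+\hat a)-g(v-\hat a)\big].
\end{equation}
Set all $h_l=1$ and leave the fluxes arbitrary. On functions of the $P$'s we then have $X_a=A_a\,\partial/\partial P_a$. Write $Z_a=X_a(V)$. We have $F_c=0$, and $\{F_c,V\}$ is a quarter of the circulation of $X_l(V)$ around the four plaquettes at $v$. Hence
\begin{equation}
\{F_c,V\}=D_aZ_b-D_bZ_a=:\Omega_c,\qquad K=2\sum_{v,c}Z_c\cdot\Omega_c .
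\end{equation}
Summation by parts gives $\delta K=4\sum_{v,c}\delta Z_c\cdot\Omega_c$. Since $A_m$ is symmetric,
\begin{equation}
X_a^i(K)=4A_a\Big[\sum_{m,k}\frac{\partial^2V_v}{\partial P_a^i\partial P_m^k}\,A_m\Omega_m^k\Big],\qquad
\frac{\partial^2V_v}{\partial P_a^i\partial P_m^k}\bigg|_{\cR}
=\frac{\sqrt q}{p_ap_m}\Big(\frac14\delta_a^i\delta_m^k-\frac12\delta_a^k\delta_m^i\Big).
\end{equation}
On $\cR$ we have $e_a=A_a(\sqrt q/p_a)$, $\Omega_a^a=0$, $\Omega_b^a=\frac12D_ce_a$ and $\Omega_a^b=-\frac12D_ce_b$. Therefore $\kappa_a^a=0$, and
\begin{equation}\label{HL0}
H_L\big|_{\cR,\,\theta=0}=2\sum_{v,c}N_v\,e_c\;
A_a\Big[\frac{\sqrt q}{p_ap_b}A_bD_ce_a\Big]\;A_b\Big[\frac{\sqrt q}{p_ap_b}A_aD_ce_b\Big].
\end{equation}
The Abelian calculation gives zero here. For slowly varying spins the density in \eqref{HL0} becomes $2\sum_c\partial_ce_a\,\partial_ce_b/e_c$. Up to a total derivative, this is the densitized Ricci scalar of the diagonal metric $\sum_ae_a^2(dx^a)^2$.

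As an example, let the spins along direction $3$ be constant, and let the others depend only on the third coordinate. Only $c=3$ contributes, $A_1$ and $A_2$ act trivially, and $e_1e_2=p_3$ is constant. For positive lapse, \eqref{HL0} is then strictly negative as soon as $p_1/p_2$ differs on the two layers adjacent to some layer. It scales as $\lambda^{1/2}$, and the symbol has a bounded number of Fourier modes. The Abelian operator and the correct one therefore differ in norm at leading order.

\subsection{Matter sector}\label{IV.3}
\noindent
In this subsection no link is a closed loop. The holonomy is a unitary operator on the tensor product of $\mathbb C^2$ with the Hilbert space, and \eqref{algebra} says that $h_l\hat J_lh_l^{-1}=\hat J_l+\frac12\sigma$. This is the familiar fact that a holonomy attaches a spin $\frac12$ to the node. With $f(x)=|x|^s$ and $s=n/2$, it gives
\begin{equation}\label{shift}
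\hat{\mathcal E}_a^i=2\eta\tr\big(\sigma^if(\hat Q_v+\hat W)\big),\qquad
\hat W=\frac\eta4\,\sigma\cdot\hat Y,\qquad \hat Y=\hat P_b\times\hat P_c .
\end{equation}
This identity is exact on all spin networks. It is the SU(2) counterpart of the shift of the volume eigenvalue used in \cite{BM}.

\medskip\noindent\textbf{Result 2.}
\emph{In a state $\psi_j$ obeying \eqref{window},}
\begin{equation}\label{triad}
\langle\hat{\mathcal E}_a^a\rangle=\frac{n\,q^{n/2}}{2p_a}
\Big[1+\frac{(n-2)(n-4)}{384\,p_a^2}+\frac{(n-2)(n-4)\,S}{128\,q}+\frac{n-2}{32\,p_bp_c}+\cO(\lambda^{-3})\Big].
\end{equation}
\emph{Moreover, let $\hat\Phi$ be a real polynomial, in any ordering, in the operators $\hat{\mathcal E}$, $\hat V_v^n$ and $\hat P$ of one node, admissible of degree $d$. Then}
\begin{equation}\label{laplace}
\operatorname{Re}\langle\hat\Phi\rangle=\Big[\Phi+\frac18\sum_ap_a\sum_{i\ne a}\frac{\partial^2\Phi}{\partial(P_a^i)^2}\Big]_{\cR}+\cO(\lambda^{d-2}).
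\end{equation}

To prove \eqref{triad}, put $\hat Q'=\hat Q_v+\hat W=(\hat P_a+\eta\sigma/4)\cdot\hat Y$ and $y=p_bp_c$. Let $\langle\cdot\rangle_\rho$ be the expectation value in $\psi_j$ tensored with the spinor on which $\eta\sigma^a=\rho=\pm1$. Then $\langle\hat{\mathcal E}_a^a\rangle=2\sum_\rho\rho\langle f(\hat Q')\rangle_\rho$. The calculation that led to \eqref{variance} applies again, now with longitudinal eigenvalue $p_a+\rho/4$ and transverse variance $p_a/4+1/16$ in direction $a$. The mean and variance of $\hat Q'$ are
\begin{equation}
q_\rho=q+\frac{\rho y}4,\qquad
\Delta_\rho=\frac y{16}\Big[\Big(p_a+\frac\rho4\Big)^2+\Big(p_a+\frac14\Big)\Big(p_b+p_c+\frac12\Big)\Big].
\end{equation}
In particular $\Delta_+-\Delta_-=q/16$ and $\Delta_\pm=qS/16+\cO(\lambda^3)$.

Next consider the higher moments. On $\mathbb C^2\otimes\cB_r$ we have $\hat Q'-q_\rho=\cO(\lambda^2)$. The part that flips the spinor is $\cO(\lambda^{3/2})$, and the block on the original spinor is $\hat Q_v-q+\cO(\lambda)$. Flips occur in pairs, so the third central moment is $\langle(\hat Q_v-q)^3\rangle+\cO(\lambda^5)$. Its leading term is $\cO(\lambda^6)$ and independent of $\rho$.

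Expand $f$ about $q_\rho$, bounding the remainder as in \eqref{taylor}. The cubic terms cancel between the two values of $\rho$ up to $\cO(\lambda^{3s-4})$, and all higher terms are of that order. With derivatives evaluated at $q$, we obtain
\begin{equation}
\langle\hat{\mathcal E}_a^a\rangle
=\sum_\rho\rho\big[2f(q_\rho)+f''(q_\rho)\Delta_\rho\big]+\cO(\lambda^{3s-4})
=f'y+\frac{f'''y^3}{96}+\frac{f'''yqS}{32}+\frac{f''q}{16}+\cO(\lambda^{3s-4}),
\end{equation}
which is \eqref{triad}.

To prove \eqref{laplace}, use \eqref{OM} to replace each $f$ by a polynomial, and expand \eqref{shift} in $\hat W$. The linear term is a real polynomial in the $\hat P$'s with symbol $f'(Q_v)Y^i$. The quadratic term is smaller by $\lambda^{-1}$. Its symbol is proportional to $\epsilon^{ikm}Y^kY^m=0$, so reordering gains a second factor $\lambda^{-1}$. The higher terms are smaller by $\lambda^{-2}$ at least. Thus, up to $\cO(\lambda^{d-2})$, $\hat\Phi$ is an ordered real polynomial in the $\hat P$'s, whose symbol agrees with $\Phi$ to second order at $P_a=p_a\mathbf n_a$.

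Expand this polynomial in $\delta\hat P_a=\hat P_a-p_a\mathbf n_a$. The first moments vanish. The real part of a second moment vanishes unless both factors are the same transverse component $\hat P_a^i$, in which case it is $p_a/4$. A product of three transverse factors changes the sum of the magnetic numbers by an odd integer, so its expectation value is zero. By \eqref{sizes}, every other term of order three or more is $\cO(\lambda^{d-2})$. \hfill$\square$

\medskip
The first correction in \eqref{triad} is exactly the one found in \cite{BM}. The other two come from transverse fluctuations and are of the same order. For equal spins the total is $(n-2)(5n-14)/(192j^2)$, which at $n=1$ is six times the Abelian value.

For the couplings the discrepancy is larger. The determinant $Q_v$ is linear in each $P_a^i$ and transversally stationary, so powers of $V_v$ pass through the derivatives in \eqref{laplace}. Inserting \eqref{C} gives
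\begin{equation}\label{couplings}
\begin{aligned}
\langle\hat V_v\rangle&=\sqrt q\,\big[1+\cO(\lambda^{-2})\big],&
\operatorname{Re}\langle\hat C^\phi_a\rangle&=\frac{p_a^2}{\sqrt q}\Big[1+\frac1{2p_a}+\cO(\lambda^{-2})\Big],\\
\operatorname{Re}\langle\hat C^\pi\rangle&=\frac1{\sqrt q}\big[1+\cO(\lambda^{-2})\big],\qquad&
\operatorname{Re}\langle\hat C^A_a\rangle&=\frac{\sqrt q}{p_a^2}\Big[1+\frac1{4p_b}+\frac1{4p_c}+\cO(\lambda^{-2})\Big].
\end{aligned}
\end{equation}
The matter Hamiltonians of \cite{BM} have no corrections of order $1/j$. These terms cannot be absorbed by redefining the spins. Indeed, $C^A_bC^A_c/(C^\pi C^\phi_a)$ equals $1$ for every diagonal metric, while the same ratio of expectation values is $1+1/(4p_b)+1/(4p_c)+\cO(\lambda^{-2})$.

\subsection{Time evolution}\label{IV.4}
\noindent
With dust as a clock, the Hamiltonian is the symmetric part of $\hat H[1]$, as in \cite{ZSH}. Let $\mathbf H$ be any self-adjoint operator that agrees with it on states with spins at most $\Lambda\lambda$. A spin cutoff at $2\Lambda\lambda$ provides a gauge-invariant example. Let $\mathbf H_R$ be the symmetric part of ${}^R\hat H[1]$, compressed to the reduced states obeying \eqref{window}. Classically the geometry changes over times of order $\lambda^{1/2}$, so we put $t=\lambda^{1/2}T$ and
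\begin{equation}
\varepsilon(T)=\big\|e^{-it\mathbf H}\psi-e^{-it\mathbf H_R}\psi\big\|.
\end{equation}
Here $\psi$ is a unit reduced vector with spins in $[2\lambda,(\Lambda-1)\lambda]$.

The operator $\mathbf H_R$ has norm $\cO(\lambda^{1/2})$ and shifts spins by bounded steps. The amplitude for coming within a bounded distance of the boundary of \eqref{window} is therefore at most $\sum_{k\ge c\lambda}(C\lambda T)^k/k!$, for some $c>0$. This is exponentially small in $\lambda$ for $T$ below some $T_0>0$. Away from the boundary Result 1 applies. Symmetrizing ${}^R\hat H$ changes it only by $\cO(\lambda^{-1/2})$, because its symbol is real and smooth in $j$. Duhamel's formula gives, for $0\le T\le T_0$,
\begin{equation}\label{upper}
\varepsilon(T)\le C\lambda^{1/2}T\quad\text{on any }\Gamma,\qquad
\varepsilon(T)\le CT\quad\text{in the one-vertex model}.
\end{equation}

The second bound does not tend to zero at fixed $T$, and we now show that it cannot be improved. Call a reduced state \emph{balanced} if $j_{a+}=j_{a-}$ at every node, which means $\langle\hat G_v\rangle=0$. Homogeneous states are balanced, and so are all one-vertex states. In a balanced state $\langle\hat G_v^2\rangle=2S$. This grows as the universe expands, whereas a gauge-invariant evolution conserves $\hat G_v^2$. Obstructions of this general kind are studied in the theory of asymmetry of quantum states \cite{MS}. The following bound holds at finite spin and does not assume \eqref{window}.

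\medskip\noindent\textbf{Result 3.}
\emph{Let $\psi$ be a unit superposition of balanced reduced states with all spins at most $j_0$, where $j_0\ge\frac12$. Put $\bar\jmath=j_0+\frac1{24}$ and $j_1=e^{2\cN}\bar\jmath$ with $\cN>0$. Let $\Pi$ project onto the span of all reduced states whose spins are all at least $j_1$. Then every unitary $U$ commuting with the gauge transformations obeys}
\begin{equation}\label{loss}
\|\Pi U\psi\|^2\le\Big[\frac1{\cosh^3\cN}+\frac{e^{2\cN}}{45\,\bar\jmath^{\,2}}\Big]^{|\Gamma|}.
\end{equation}

For the proof, let $B=\prod_ve^{-\alpha(\hat G_v^2+1/4)}$ with $\alpha>0$. Since $U$ commutes with $B$,
\begin{equation}\label{CS}
\|\Pi U\psi\|^2=\|\Pi B^{1/2}UB^{-1/2}\psi\|^2\le\|\Pi B\Pi\|\,\langle\psi,B^{-1}\psi\rangle .
\end{equation}
The operators $B^{\pm1}$ preserve the spins, and there is one reduced state for each assignment of spins. It therefore suffices to bound their expectation values in the states $\psi_j$, and these factorize over the nodes.

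Let $x\in\mathbb R^3$ be a centered Gaussian vector with covariance $2\alpha$ times the identity. Put $r=|x|$ and $\hat x=x/r$. For $z=1$ or $z=i$ we use the following form of the SU(2) heat kernel formula:
\begin{equation}\label{heat}
e^{z^2\alpha(\hat G^2+1/4)}=\EE\Big[\frac{\sinh(zr/2)}{zr/2}\,e^{z\,x\cdot\hat G}\Big].
\end{equation}
To check it, note that the right side is rotation invariant, hence a scalar in the representation of spin $g$. By the character formula that scalar is $\EE[\sinh(zkr)/(zkr)]$ with $k=g+\frac12$. This equals $\EE[e^{zkx_3}]=e^{z^2\alpha k^2}$, as required. For our product of coherent states,
\begin{equation}\label{gen}
\langle e^{z\,x\cdot\hat G_v}\rangle=\prod_{a,\eta}\Big(\cosh\frac{zr}2+\eta\,\hat x_a\sinh\frac{zr}2\Big)^{2j_{a\eta}} .
\end{equation}

Take first $z=1$ and balanced spins at most $j_0$. The inequality of arithmetic and geometric means bounds \eqref{gen} by
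\begin{equation}\label{init}
\prod_a\Big(1+(1-\hat x_a^2)\sinh^2\frac r2\Big)^{2j_0}\le\Big(\frac{2+\cosh r}3\Big)^{6j_0}\le e^{j_0r^2}.
\end{equation}
The last step follows by comparing power series, since $(2k-1)!!\ge3^{k-1}$ for $k\ge1$. Also $\sinh(r/2)/(r/2)\le e^{r^2/24}$. For $4\alpha\bar\jmath<1$, each node thus contributes at most $\EE[e^{\bar\jmath r^2}]=(1-4\alpha\bar\jmath)^{-3/2}$ to $\langle B^{-1}\rangle$.

Take next $z=i$ and any spins at least $j_1$. The weight in \eqref{heat} has modulus at most one, and the modulus of \eqref{gen} is at most
\begin{equation}
\prod_a\Big(1-(1-\hat x_a^2)\sin^2\frac r2\Big)^{2j_1}\le\Big(\frac{2+\cos r}3\Big)^{6j_1}\le e^{-j_1r^2}+\frac{j_1r^6}{216}.
\end{equation}
Here we used $(2+\cos r)/3\le1-r^2/6+r^4/72\le e^{-r^2/6}+r^6/1296$, and the fact that the power $6j_1$ has Lipschitz constant $6j_1$ on $[0,1]$. Since $\EE[r^6]=840\alpha^3$, each node contributes at most $(1+4\alpha j_1)^{-3/2}+\frac{35}9j_1\alpha^3$ to $\|\Pi B\Pi\|$.

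Finally put $\xi=e^{2\cN}$ and choose $\alpha=(1-\xi^{-1})/(8\bar\jmath)$. The product of the two contributions is at most
\begin{equation}
\Big(\frac{4\xi}{(1+\xi)^2}\Big)^{3/2}+2^{3/2}\,\frac{35}{9}\,\frac{\xi}{512\,\bar\jmath^{\,2}}
\le\frac1{\cosh^3\cN}+\frac{\xi}{45\,\bar\jmath^{\,2}} .
\end{equation}
Together with \eqref{CS} this proves \eqref{loss}. \hfill$\square$

\medskip
Spins measure areas, so $\cN$ counts e-folds of the scale factor. For $\cN=\ln2$ and $j_0\ge4$, the probability in \eqref{loss} is below $0.52^{|\Gamma|}$.

Exact balance is not essential. If $|j_{a+}-j_{a-}|\le\delta$, then \eqref{init} acquires a factor $e^{3\delta r}\le e^{9\delta^2/4j_0}e^{j_0r^2}$. The bound \eqref{loss} then holds with $\bar\jmath=2j_0+\frac1{24}$ and an extra factor $e^{9\delta^2/4j_0}$ per node.

It remains to check that the reduced evolution does expand. We use a standard wave packet argument \cite{Hepp} in the one-vertex model. By \eqref{Hhom}, an isotropic classical solution obeys $dp/dt=4\gamma^{-2}\sqrt p\,[\theta+\cO(\theta^3)]$. Choose one with $p(0)=(\Lambda+1)\lambda/2$ and small $\theta(0)>0$. After shrinking $T_0$, we have $\cN(T):=\frac12\ln[p(T)/p(0)]\ge c_1T$ with $c_1>0$.

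Give $\psi$ coefficients proportional to $\prod_a\chi\big((j_a-p(0))/\sqrt\lambda\big)e^{-i\theta(0)j_a}$, where $\chi\ne0$ is smooth with compact support. Let $\varphi(T)=e^{-it\mathbf H_R}\psi$, let $\hat u_a$ shift $j_a$ by $\frac12$, and put
\begin{equation}
\mu(T)=\sum_a\Big[\lambda^{-1}\|(\hat\jmath_a-p(T))\varphi\|+\|(\hat u_a-e^{i\theta(T)/2})\varphi\|\Big].
\end{equation}
Then $\mu(0)=\cO(\lambda^{-1/2})$. Away from the boundary, the Heisenberg $T$-derivatives of $\hat\jmath_a/\lambda$ and $\hat u_a$ are the classical velocities, quantized as in \eqref{RO}, up to $\cO(\lambda^{-1})$. These velocities are polynomial in $\hat u_a^{\pm1}$ and Lipschitz in $j/\lambda$. Hence $\mu'\le C\mu+C/\lambda$, and Gronwall's inequality gives $\mu(T)=\cO(\lambda^{-1/2})$.

It follows that $\|(1-\Pi)\varphi(T)\|\to0$ whenever $j_1/p(T)$ is a fixed number below one. We also have $\varepsilon\ge\|(1-\Pi)e^{-it\mathbf H}\psi\|-\|(1-\Pi)\varphi\|$. Apply Result 3 with $j_0=p(0)+\cO(\sqrt\lambda)$, send $\lambda\to\infty$, and then let $j_1/p(T)\to1$. For every gauge-invariant $\mathbf H$ and $0<T\le T_0$ we obtain
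\begin{equation}\label{twosided}
c_2T\le\sqrt{1-\cosh^{-3}\cN(T)}\le\liminf_{\lambda\to\infty}\varepsilon(T)\le\limsup_{\lambda\to\infty}\varepsilon(T)\le CT,
\end{equation}
with $c_2>0$. The error of the reduced evolution is thus of the order of the elapsed classical time, however large the spins are.

\section{Summary and Discussions}\label{V}
\noindent
We have shown that the full SU(2) operators can be evaluated on reduced states without recoupling theory. One computes the Poisson brackets in the full lattice theory and only then restricts to diagonal variables. This extends \cite{BM,M20} to arbitrary nested commutators, with an error bound in norm, and it supplies the reduced form of Thiemann's Lorentzian term. The same estimates give the leading corrections to the matter couplings. In the one-vertex model, the time scale on which reduced state vectors approximate the full ones is determined up to constants.

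The scope of these results is as follows. The graph is fixed, and we have not treated fermions. Equations \eqref{variance}, \eqref{volume}, \eqref{shift} and \eqref{loss} hold at finite spin with explicit constants, while the other estimates are large-spin statements. Result 1 does not cover the Tikhonov inverse of the volume used in \cite{M24,M26}, which would require control of the smallest nonzero volume eigenvalues. Result 3 applies to any gauge-invariant self-adjoint Hamiltonian on the graph, however it is regularized.

Result 3 concerns the reduced space as a subspace of the kinematical Hilbert space, which is its meaning in \cite{M20,M24,M26}. It does not show that expectation values of the volume depart from the effective trajectories, and it makes no claim about group-averaged states. Any agreement in those senses has to be explained by something other than approximate invariance of the reduced space.

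\subsection{Abelian connections: where the shortcut stops working}
\noindent
The Abelian calculation of \cite{BM} discards the transverse variables. On $\cR$, a Poisson bracket splits into a longitudinal part and a transverse part, and the latter vanishes if one of its two arguments has no transverse first derivatives. The volume has this property. This is why the shortcut gives the correct leading terms of $\hat H_E$, $\hat K$ and $\hat{\mathcal E}$, in which every bracket involves a power of the volume.

The Lorentzian term contains the bracket of a holonomy with $K$, and in general neither has this property. Symmetry protects the homogeneous sector, but elsewhere the shortcut loses the curvature term \eqref{HL0}. Beyond leading order, the transverse fluxes have variance $p_a/4$, which produces the new terms in \eqref{triad} and \eqref{couplings}. The same fluctuations fix the variance of the Gauss constraint, whose conservation leads to \eqref{loss}.

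\end{document}
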